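# The quantization of a nondegenerate integrable system in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the cohomology of the sheaf of polarized sections for an integrable system with nondegenerate singularities on a compact symplectic manifold of any dimension $2n$. Elliptic, hyperbolic and focus-focus blocks may occur in any combination. The cohomology vanishes outside degree $n$. In degree $n$ it is described explicitly by the finitely many Lagrangian orbits with trivial holonomy. The case $n=1$ is the theorem of Hamilton and Miranda.

## 1. Introduction

Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n$. Let $L$ be a Hermitian line bundle with a unitary connection $\nabla$, locally $d-i\Theta$ with $d\Theta=\omega$. Let $F=(f_1,\dots,f_n)$ be an integrable system all of whose singular points are nondegenerate.

For $\xi\in\mathbb R^n$ define $X_\xi$ by $\omega(\cdot,X_\xi)=d\langle\xi,F\rangle$. These fields generate an action $\Phi$ of $\mathbb R^n$. Let $\mathcal J$ be the sheaf of smooth sections $s$ of $L$ with $\nabla_{X_\xi}s=0$ for all $\xi$. Kostant's quantization of the system is $\bigoplus_jH^j(M;\mathcal J)$. In this paper *flat* means "vanishing to infinite order".

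### Previous results

* Śniatycki [Sn] treated regular torus fibrations. Only $H^n$ is nonzero, and it has one dimension for each Bohr–Sommerfeld torus.
* Hamilton [H] allowed elliptic singularities in any dimension and showed that they contribute nothing.
* Hamilton and Miranda [HM] settled $n=1$. Each hyperbolic point adds two spaces of formal power series to $H^1$. They left the focus-focus and mixed cases open.
* Miranda and Presas [MP] proved a Künneth formula for products in which one factor has finite-dimensional quantization. Local Poincaré lemmas were studied in [MS, So].
* Miranda, Presas and Solha [MPS] studied focus-focus fibres for $n=2$ and found infinite-dimensional contributions (see Remark 1 in §8). They explicitly leave out hyperbolic–hyperbolic fibres.

Mir and Miranda [MM] modify the model to remove the infinite-dimensional terms; here we keep the original sheaf. To my knowledge, neither the vanishing outside degree $n$ nor the group $H^n$ was known for general nondegenerate systems with $n\ge2$.

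### Results

A *Lagrangian orbit* is an $n$-dimensional orbit of $\Phi$. It has the form
$$O\cong\mathbb R^n/\Gamma_O\cong T^{n-k}\times\mathbb R^k,\qquad k=k(O).$$
Call $O$ *Bohr–Sommerfeld* if $L|_O$ has trivial holonomy, and let $\mathcal B$ be the set of such orbits. This is a condition on the orbit, not on the whole fibre. Let $\mathcal E_k$ be the space of germs at $0$ of smooth complex functions on $\mathbb R^k$, so that $\mathcal E_0=\mathbb C$. The letter $\Lambda$ always denotes a connected component of a fibre of $F$.

**Theorem 1.**

**(A)** $H^j(M;\mathcal J)=0$ for $j\ne n$.

**(B)** The set $\mathcal B$ is finite, and
$$H^n(M;\mathcal J)\cong\bigoplus_\Lambda H_\Lambda,\qquad H_\Lambda=\Big(\bigoplus_{O\in\mathcal B,\ O\subset\Lambda}\mathcal E_{k(O)}\Big)\Big/R_\Lambda .$$
The subspace $R_\Lambda$ is spanned by the explicit relations (3) below, which come from the hyperbolic points of corank one in $\Lambda$. Its elements are tuples of germs flat at $0$.

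**(C)** If no point of $\Lambda$ has a hyperbolic block, then $R_\Lambda=0$. If no point of $\Lambda$ has a focus-focus block, then $R_\Lambda$ consists of all tuples of flat germs, so that
$$H_\Lambda\cong\bigoplus_{O\in\mathcal B,\ O\subset\Lambda}\mathbb C[[t_1,\dots,t_{k(O)}]].$$

We assume no product structure, no global torus action and no non-splitting condition on the fibres. When hyperbolic and focus-focus blocks occur in the same fibre, the answer is the presentation in (B) rather than a closed formula.

**Corollary 2.**

1. If $\mathcal B$ has $b_0$ compact and $b_1$ noncompact members, then $H^n(M;\mathcal J)\cong\mathbb C^{b_0}\oplus(\mathbb C^{\mathbb N})^{b_1}$ as a vector space. It is finite-dimensional exactly when $b_1=0$.
2. If $\Lambda$ contains exactly $m\geq1$ fixed points with $n$ hyperbolic blocks, then $H_\Lambda\cong\mathbb C[[t_1,\dots,t_n]]^{\oplus 2^nm}$.
3. If $n=2$ and the singular set of $\Lambda$ consists of $m\ge1$ focus-focus points, then $H_\Lambda\cong\mathcal E_1^{\oplus m}$.

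For $n=1$, part 2 gives the two power series per hyperbolic point of [HM]. For $n=2$ it settles the hyperbolic–hyperbolic case.

Sections 3 and 4 prove the vanishing, and Sections 5 and 6 compute the top degree. We use standard sheaf theory [Br]: soft resolutions, proper base change, the Leray spectral sequence, compact supports and Poincaré duality.

## 2. Local structure

We use the normal form theorem of Vey and Eliasson [V, E, MZ], as stated in [RWZ, Theorem 4.1].

> Every point $p$ is the centre of a symplectic chart that is a product of the blocks below. The number of regular blocks is the rank of $dF(p)$. The functions $q=(q_1,\dots,q_n)$ of the blocks satisfy $\{f_j,q_k\}=0$.

| block | symplectic form | functions |
|---|---|---|
| regular | $dq\wedge dt$ | $q$ |
| elliptic | $dx\wedge dy$ | $(x^2+y^2)/2$ |
| hyperbolic | $dx\wedge dy$ | $xy$ |
| focus-focus | $\operatorname{Re}(dz\wedge dw)$ on $\mathbb C^2$ | $\operatorname{Re}zw,\ \operatorname{Im}zw$ |

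The smooth case of this theorem is spread over several papers, and [LP, §2.2] expresses reservations about its completeness. A reader who shares them may include the normal form in the definition of nondegeneracy.

"Chart" will mean a small chart of this kind. In a chart we trivialize $L$ so that $\Theta$ is the sum of the forms $q\,dt$, $\frac12(x\,dy-y\,dx)$ and $\frac12\operatorname{Re}(z\,dw-w\,dz)$. Then
$$D_k:=\nabla_{X_{q_k}}=X_{q_k}-iq_k .$$
The flow of $xy$ is $(xe^{-s},ye^s)$, and that of $\operatorname{Re}zw$ is $(ze^{-s},we^s)$. The flows of $(x^2+y^2)/2$ and $\operatorname{Im}zw$ are $2\pi$-periodic.

Let $\Sigma$ be the singular set of $F$. When a component $\Lambda$ is fixed, we normalize $F(\Lambda)=0$.

**Lemma 3.** In a chart centred at $p\in\Lambda$ we have $dF=A\,dq$ with $A$ smooth and invertible. Moreover $F^{-1}(0)=\{q=0\}$ in the chart, and $A$ is constant on this set.

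*Proof.* Let $f=f_j$ and consider its differential in one block.

* In a regular block $f_t=0$.
* In a hyperbolic block $xf_x=yf_y$, so $(f_x,f_y)=a\,(y,x)$ with $a$ smooth. The elliptic case is the same.
* In a focus-focus block $zf_z=wf_w$. Hence all $\partial_{\bar w}^kf_z$ vanish on $w=0$. By Borel's lemma, $f_z$ is a multiple of $w$ plus a function flat on $w=0$, and so is a multiple of $w$. Thus $(f_z,f_w)=a\,(w,z)$.

This gives $A$. If $A(p)^T\xi=0$, then $\langle\xi,F\rangle$ has zero differential and zero transversal Hessian at $p$, so $\xi=0$ by nondegeneracy.

Now scale the singular blocks by $s$ and the regular blocks by $s^2$. Integrating gives $F=\big(\int_0^12sA\,ds\big)q$, and this matrix is invertible near $p$.

Finally, $A=\partial F/\partial q$ is invariant under the local flows on the regular set, hence everywhere. Each point of $\{q=0\}$ is joined to $p$ by these flows and their limits. ∎

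So in a chart, $\Lambda$ is a finite union of *cells*. These are products of $t$-intervals, origins, open half-axes and punctured coordinate discs. Each cell lies in one orbit. Hence every fibre has finitely many components and finitely many orbits (compare [Z]).

If one point of $\Lambda$ has an elliptic block, then all do, because this property is locally constant on $\Lambda$. We then call $\Lambda$ *elliptic*. Such a $\Lambda$ contains no Lagrangian orbit.

**Contracting vectors.** Suppose $\Lambda$ is not elliptic. For a singular block $i$, let $|\cdot|_i$ be the norm of its coordinates, let $W_i=\{|\cdot|_i=0\}$, and let $q_i$ be its function $xy$ or $\operatorname{Re}zw$. Let $v$ be the corresponding row of $A(p)^{-1}$. Then $X_v=X_{q_i}$ at all points of $\Lambda$ in the chart. If $q_i=h\circ F$ near a regular point of $\Lambda$, then $dh(0)=v$.

The pair $\pm v$ is intrinsic. Indeed, take a point of $\Lambda\cap W_i$ where no other singular block vanishes. Then $\pm v$ are the only vectors $\xi$ for which $X_\xi$ vanishes there and the nonzero eigenvalues of its linearization are $\pm1$.

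On a cell not contained in $W_i$, one of the two signs gives $X_v|\cdot|_i=-|\cdot|_i$. We call this choice the *contracting vector* $v_i$. Two points $p',p''$ of the same Lagrangian cell satisfy $p''=\Phi_tp'$ for some
$$t=\sum_i v_i\log\frac{|p'|_i}{|p''|_i}+O(1).\tag{1}$$

**Polarized sections.** At a hyperbolic point of corank one, write $q_1=xy$ and put
$$e^-=\exp i\Big(-q_1\log|x|+\sum_{k\ge2}q_kt_k\Big),\qquad e^+=\exp i\Big(q_1\log|y|+\sum_{k\ge2}q_kt_k\Big).$$
These are sections of $\mathcal J$ on $\{x\ne0\}$ and $\{y\neq0\}$ respectively, and $e^+=e^{iq_1\log|q_1|}e^-$.

Choose an open quadrant of the $(x,y)$-plane. Let $\varphi(q)$ be a smooth germ that vanishes wherever $q_1$ does not have the sign it has on this quadrant. The associated *quadrant section* equals $\varphi(q)e^+$ on the quadrant and $0$ elsewhere.

In the next lemma, (a) is the circle-action argument of [R, H, So], parts (b) and (c) are the results of [HM] with parameters, and (d) is a variant of [MS].

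**Lemma 4.**

(a) If $p$ has an elliptic or focus-focus block, then $\mathcal J_p=0$.

(b) Sections of $\mathcal J$ are flat on $\Sigma$.

(c) At a hyperbolic point $p$ of corank one, $\mathcal J_p$ is the direct sum of the four spaces of quadrant sections.

(d) Suppose $p$ has only regular and hyperbolic blocks. Then the Koszul complex of $D_1,\dots,D_n$, acting on germs at $p$ that are flat on $\Sigma$, is exact in positive degrees.

*Proof.* (a) If $q_k$ has a $2\pi$-periodic flow, then $D_ks=0$ gives $s=e^{2\pi iq_k}s$. So $s$ vanishes on a dense set.

(b) Expand $s\sim\sum s_{kl}x^ky^l$ in a hyperbolic block. Then $(l-k)s_{kl}=is_{k-1,l-1}$. For $k\neq l$, induction gives $s_{kl}=0$. The equation with indices $(k+1,k+1)$ gives $s_{kk}=0$.

(c) On an open quadrant, a section of $\mathcal J$ has the form $\varphi(q)e^+$. Restricting to $|x|=|y|$ and using (b) shows that $\varphi$ extends smoothly by zero across $q_1=0$. Conversely, quadrant sections are smooth because $\varphi$ is flat on $q_1=0$ and $|x|^{-1},|y|^{-1}\le|q_1|^{-1}$.

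(d) It suffices to give each $D_k$ a right inverse commuting with the other $D_j$. Then $D_k$ is surjective on $\bigcap_{j<k}\ker D_j$, and exactness follows by induction.

In a regular block use $g\mapsto e^{iqt}\int_0^te^{-iqs}g\,ds$. In a hyperbolic block choose $\chi(x,y)$, smooth off the origin and homogeneous of degree $0$, with $\chi$ supported in $|y|\le2|x|$ and $1-\chi$ supported in $|x|\le2|y|$. Put
$$Tg=-\int_0^\infty e^{-iqs}(\chi g)(xe^{-s},ye^s)\,ds+\int_{-\infty}^0e^{-iqs}\big((1-\chi)g\big)(xe^{-s},ye^s)\,ds .$$
Where an integrand is nonzero, its argument has norm at most $3e^{-|s|}|(x,y)|$. Since $g$ is flat on $\Sigma$, the integrals converge with all derivatives and define a germ flat on $\Sigma$. Applying $D_k$ differentiates the integrands in $s$, so $D_kTg=g$. ∎

**Generators and relations.** On $M\setminus\Sigma$ let $\alpha$ be the closed $\mathbb R^n$-valued one-form along the fibres defined by $\alpha(X_\xi)=\xi$. Consider a smooth family of loops $\ell_b\subset F^{-1}(b)\setminus\Sigma$. By Stokes' theorem their holonomy is $e^{iI(b)}$, where
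$$dI(b)=\oint_{\ell_b}\alpha .\tag{2}$$

On a Lagrangian orbit $O\subset\Lambda$ the sheaf $\mathcal J$ is locally constant. Its stalks are free of rank one over $\mathcal E_n$, acting through $F$. Let $Q_O$ be the coinvariants of the monodromy, and write $[s]\in Q_O$ for the class of a germ $s$ at any point of $O$.

Take a basis $\gamma_j$ of $\Gamma_O$ and deform the corresponding loops into nearby fibres. Then
$$Q_O\cong\mathcal E_n/(e^{iI_1}-1,\dots,e^{iI_{n-k}}-1),\qquad dI_j(0)=\gamma_j .$$
Hence $Q_O=0$ if $O\notin\mathcal B$. If $O\in\mathcal B$, the ideal is that of a $k$-dimensional submanifold, and $Q_O\cong\mathcal E_{k(O)}$.

Define $R_\Lambda\subset\bigoplus_{O\subset\Lambda} Q_O$ as the span of the elements
$$\big[\varphi(q)\,e^+\big]-\big[\varphi(q)\,e^{iq_1\log|q_1|}\,e^-\big],\tag{3}$$
one for each quadrant section at each hyperbolic point of corank one in $\Lambda$. The first class is taken on the half of the $y$-axis bounding the quadrant, and the second on the half of the $x$-axis. Since $\varphi$ is flat at $0$, the space $R_\Lambda$ consists of tuples of flat germs.

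## 3. A vanishing theorem for rapidly decreasing forms

Fix a Riemannian metric on $M$. Let $\Omega\subset M\setminus\Sigma$ be open, and put
$$\delta=\operatorname{dist}(\cdot,M\setminus\Omega),\qquad\Omega_\eta=\{\delta\ge\eta\}.$$
Let $Y_1,\dots,Y_n$ be smooth vector fields on $M$, and let $\Psi_t$ be the time-one map of $\sum t_jY_j$. We make three assumptions.

**(H1)** Each $\Psi_t$ preserves $\Omega$. On $\Omega$ the $Y_j$ are tangent to the fibres of $F$ and form the frame dual to $\alpha+d\rho$, for some smooth $\rho:\Omega\to\mathbb R^n$.

Thus $\Psi$ is an action on $\Omega$ whose orbits are the components of the fibres of $F|_\Omega$. We give these orbits the Euclidean metric $|\alpha+d\rho|$. Points in different orbits are at infinite orbit distance.

**(H2)** On $\Omega$, both $|df_1\wedge\dots\wedge df_n|$ and $|Y_1\wedge\dots\wedge Y_n|$ are bounded below by a positive constant times a power of $\delta$.

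**(H3)** There are $K,C$ such that, for all $c\in\mathbb R^n$ and $0<\eta\le\frac12$, the set $\Omega_\eta\cap F^{-1}(c)$ is a union of at most $K$ sets of orbit diameter at most $C\log(1/\eta)$.

Let $\mathcal K^\bullet(\Omega)$ be the Koszul complex of the $\nabla_{Y_j}$ on the smooth sections of $L$ that are flat on $M\setminus\Omega$. We regard its elements as $L$-valued forms along the fibres and write $d$ for its differential.

**Proposition 5.** $H^j(\mathcal K^\bullet(\Omega))=0$ for $j<n$.

*Proof.* Call a family of maps depending on $\eta\in(0,\frac12]$ *moderate* if, for each $m$, its $C^m$ norm is at most $\eta^{-N_m}$. All exponents in this proof are independent of $\eta$ and of the points chosen.

We use the inverse function theorem in the following form. If a map is moderate and its differential at a point has a moderate inverse, then on a ball of radius $\eta^N$ it is a diffeomorphism with moderate inverse, and its image contains a ball of radius $\eta^{N'}$.

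By Gronwall's inequality, $(t,p)\mapsto\Psi_tp$ has derivatives of order $m$ bounded by $C_me^{C_m|t|}$. The same holds for parallel transport along these flows. Since $\Psi_t$ preserves $M\setminus\Omega$, we also have $\delta(\Psi_tp)\ge e^{-C'|t|}\delta(p)$. So for $|t|=O(\log(1/\eta))$ the flows are moderate and map $\Omega_{\eta/2}$ into some $\Omega_{\eta^N}$.

By (H2), for fixed $N$ each $p\in\Omega_{\eta^N}$ lies on a moderate local section $\sigma$ of $F$. The map $(b,t)\mapsto\Psi_t\sigma(b)$ is then a moderate coordinate system, with moderate inverse, whose radius is a power of $\eta$. We call it a *flow box*.

**Step 1: disjoint tubes in one fibre.** Fix $c$. Apply (H3) to $\Omega_{\eta/2}\cap F^{-1}(c)$ and choose a point in each of the sets. List the mutual orbit distances of these points and the successive minima of their period lattices. The list has at most $K^2+Kn$ entries.

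By the pigeonhole principle there is $R=O(\log(1/\eta))$, larger than $1$ and than the diameters in (H3), such that no entry lies in $(R,20nR]$. Then "distance at most $R$" is an equivalence relation on the chosen points. Keep one point from each class.

For a retained point $p$ with period lattice $\Gamma$, let $V$ be the span of the periods of length at most $R$, and let $l=\dim V$. Periods outside $V$ have length greater than $20nR$. The lattice $\Gamma\cap V$ contains $l$ independent vectors of length at most $R$. It therefore has covering radius at most $nR$ and a basis $\gamma_1,\dots,\gamma_l$ of vectors of length at most $nR$.

Take orthonormal coordinates $s$ on $V^\perp$ and consider the tube
$$V/(\Gamma\cap V)\times\{|s|_\infty<4R\}.$$
It embeds in the orbit of $p$, since otherwise there would be a period outside $V$ of length at most $9nR$. It lies within distance $5nR$ of $p$, so different tubes are disjoint. The parts $|s|_\infty\le2R$ of the tubes cover $\Omega_{\eta/2}\cap F^{-1}(c)$.

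The flow box at $p$ bounds the lengths of nonzero periods below by a power of $\eta$. By Minkowski's theorem, the covolume of $\Gamma\cap V$ has a lower bound of the same kind.

**Step 2: nearby fibres.** Let $\sigma$ be the section through $p$. If $|b-c|$ is less than a suitable power of $\eta$, then $\Psi_{\gamma_j}\sigma(b)$ lies in the flow box at $p$. So it equals $\Psi_{t_j(b)}\sigma(b)$, with $t_j$ moderate and $t_j(c)=0$. Thus $\gamma_j(b)=\gamma_j-t_j(b)$ is a period of $\sigma(b)$. Define
$$\kappa(b,\vartheta,s)=\Psi_{\sum\vartheta_j\gamma_j(b)+s}\,\sigma(b),\qquad\vartheta\in(\mathbb R/\mathbb Z)^l,\quad|s|_\infty<3R .$$
This map is moderate and takes values in some $\Omega_{\eta^{N_1}}$. Its differential has a moderate inverse, by (H2) and the covolume bound.

Restrict to $|b-c|<\eta^N$. We claim that for large $N$ the maps $\kappa$ are embeddings with disjoint images, and that these images cover the part of $\Omega_\eta$ over this ball. Below, $O(1)$ is independent of $N$.

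Suppose $\kappa(b,u)=\kappa'(b,u')$. Then $\kappa(c,u)$ and $\kappa'(c,u')$ lie in one fibre and are $\eta^{N-O(1)}$-close in $M$. A flow box shows that they are also $\eta^{N-O(1)}$-close in orbit distance. By Step 1, $\kappa=\kappa'$ and $u,u'$ are $\eta^{N-O(1)}$-close. The inverse function theorem then gives $u=u'$.

For the covering, a flow box shows that any point of $\Omega_\eta$ over the ball is $\eta^{N-O(1)}$-close to a point of $\Omega_{\eta/2}\cap F^{-1}(c)$. That point is some $\kappa(c,\vartheta,s)$ with $|s|_\infty\le2R$. The inverse function theorem finishes the claim.

**Step 3: a homotopy at scale $\eta$.** Transport a moderate unit section of $\sigma^*L$ along the flows. Let $e^{iI_j(b)}$ be the holonomy around the $j$-th circle, with $|I_j(c)|\le\pi$. Multiplying the transported section by $e^{-i\sum I_j\vartheta_j}$ gives a moderate frame of $\kappa^*L$. In this frame
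$$d=\sum_j d\vartheta_j\wedge(\partial_{\vartheta_j}-iI_j)+\sum_kds_k\wedge\partial_{s_k}.$$

Since $\rho$ is single-valued, (2) gives $dI_j=\gamma_j(b)$. So the $I_j$, together with the projection of $b$ to $V^\perp$, are moderate coordinates with moderate inverse on a box around $c$. Let $2\beta<1$ be its half-width, with $\beta$ a power of $\eta$. We consider forms supported over the box of half-width $\beta$.

Each of the $n$ operators in $d$ acts on its own variables, $(I_j,\vartheta_j)$ or $s_k$. Each has a left inverse $P$ on compactly supported functions, acting on the same variables. Choose $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$ and $\int\chi=1$. For $\partial_s$ take
$$Pu=\int_{-\infty}^s\Big(u-\chi\int u\Big).$$
For $\partial_\vartheta-iI$ and $u=\sum u_k(I)e^{2\pi ik\vartheta}$, take
$$Pu=\sum_{k\ne0}\frac{u_k(I)\,e^{2\pi ik\vartheta}}{i(2\pi k-I)}+\frac{u_0(I)-u_0(0)\chi(I/\beta)}{-iI}.$$
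These operators lose a fixed number of derivatives and have moderate bounds. Their outputs are supported in $|s|_\infty<3R$ and over the box of half-width $2\beta$. For the latter, note that $u_0(0)\ne0$ forces $|I(c)|\le\beta$.

Write $d=\sum_{j=1}^nd_j$. Let $h_j$ be $P_j$ composed with contraction in the $j$-th direction, and put $\pi_j=1-d_jh_j-h_jd_j$. Then $\pi_j$ commutes with $d$ and kills forms that do not contain the $j$-th differential. The operator $h=\sum_j\pi_1\cdots\pi_{j-1}h_j$ satisfies
$$dh+hd=1-\pi_1\cdots\pi_n ,$$
and the right side is the identity in degrees below $n$.

Now take a moderate partition of unity on $F(M)$ subordinate to polynomially many such boxes. Functions of $F$ commute with $d$. By Step 2, each resulting piece of a form supported in $\Omega_\eta$ is a sum of forms compactly supported in the disjoint tubes.

Summing the local homotopies gives linear operators $h_\eta$. They take forms supported in $\Omega_\eta$ to forms supported in $\Omega_{\eta^N}$, for a fixed integer $N$, and satisfy
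$$\|h_\eta a\|_{C^m}\le\eta^{-N_m}\|a\|_{C^{m+m_0}},\qquad a=dh_\eta a+h_\eta da\quad\text{if }\deg a<n.\tag{4}$$

**Step 4: summing over scales.** Let $a\in\mathcal K^\bullet(\Omega)$ be closed, of degree less than $n$. Write $h^{(k)}=h_{2^{-k}}$. Choose moderate cutoffs $\chi_k$ supported in $\Omega_{2^{-k}}$ and equal to $1$ on $\Omega_{2^{1-k}}$.

Call a sequence *rapid* if each of its $C^m$ norms is $O(2^{-kN'})$ for every $N'$. Since $a$ is flat on $M\setminus\Omega$, the sequences $a-\chi_ka$ and $d(\chi_ka)$ are rapid. Put
$$z_k=dh^{(k)}(\chi_ka)=\chi_ka-h^{(k)}d(\chi_ka).$$
By (4), $a-z_k$ is rapid. The differences $z_{k+1}-z_k$ are therefore rapid. They are also closed and supported in $\Omega_{2^{-(k+1)N}}$. Hence
$$a'=h^{(1)}(\chi_1a)+\sum_{k\ge1}h^{((k+1)N)}(z_{k+1}-z_k)$$
converges in $C^\infty$. The sum is flat on $M\setminus\Omega$, and $da'=a$ by (4). In degree $0$ every $z_k$ vanishes, so $a=0$. ∎

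## 4. Vanishing on a fibre

**Proposition 6.** $H^j(\Lambda;\mathcal J|_\Lambda)=0$ for $j\ne n$.

Here $\mathcal J|_\Lambda$ is the sheaf-theoretic restriction. It is zero if $\Lambda$ is elliptic, by Lemma 4(a). So assume that $\Lambda$ is not elliptic.

Let $\Sigma'$ be the set of points with a focus-focus block, and let $M_\varepsilon=\{\operatorname{dist}(\cdot,\Sigma')>\varepsilon\}$. Lemma 4(d) is not available on $\Sigma'$. We therefore work on $M_\varepsilon$, and change the frame so that the boundary of $M_\varepsilon$ is at infinite orbit distance. If $\Sigma'\cap\Lambda=\emptyset$, the construction reduces to $\rho=0$ and $Y=X$.

### 4.1. The new frame

Cover $\Lambda$ by finitely many charts and shrink them slightly. In each chart, $\Sigma'$ is the union of the transverse submanifolds $W_i$ of the focus-focus blocks. We call these *branches*.

For small $\varepsilon$, the branches within distance $3\varepsilon$ of a point near $\Lambda$, and the distances $r_i$ to them, do not depend on the chart. The sums below run over these branches. By Taylor's formula, $r_i^2$ is a positive definite quadratic form in $(z_i,w_i)$ with smooth coefficients.

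On $\Lambda\setminus\Sigma'$ each such branch has a contracting vector $v_j$. The field $X_{v_j}$ is minus the Euler field of the nonzero coordinate of block $j$, so it has length $O(r_j)$. Hence
$$X_{v_j}r_i^2=\big(-2\delta_{ij}+O(r_j)\big)r_i^2 .$$
Put $\lambda_i(\xi)=-X_\xi\log r_i$ and $G_{ij}=\lambda_i(v_j)$. Then $G=1+O(\varepsilon)$ on $\Lambda\setminus\Sigma'$.

Fix a small $\varepsilon$. Extend the $v_i$ as locally constant functions to a neighbourhood of $\Lambda\cap\overline{M_\varepsilon}$ on which $\|G-1\|<1/(2n)$.

Choose a smooth nonincreasing function $\psi$ on $(\varepsilon,\infty)$ that equals $-\log(r-\varepsilon)$ near $\varepsilon$ and vanishes for $r\ge2\varepsilon$. Put
$$\rho=\sum_i\psi(r_i)\,v_i .$$
Then $(\alpha+d\rho)(X_\xi)=E\xi$, where $E=1+\mathbf v\mu\lambda$. Here $\mathbf v$ has columns $v_i$, the matrix $\lambda$ has rows $\lambda_i$, and $\mu$ is diagonal with entries $-r_i\psi'(r_i)\ge0$.

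Let $\nu=(1+\mu)^{-1}$. Its diagonal entries lie in $(0,1]$, and $\nu_i=(r_i-\varepsilon)/(2r_i-\varepsilon)$ near $r_i=\varepsilon$. Using $G=\lambda\mathbf v$, one checks that
$$E^{-1}=1-\mathbf v\big(1+(1-\nu)(G-1)\big)^{-1}(1-\nu)\lambda,\qquad
\lambda E^{-1}=\nu\big(1+(G-1)(1-\nu)\big)^{-1}\lambda .$$

Define $Y_\xi=X_{E^{-1}\xi}$ pointwise. By the first formula, $Y_\xi$ extends smoothly across the hypersurfaces $r_i=\varepsilon$. By the second, $Y_\xi r_i=O(r_i-\varepsilon)$.

Take a compact neighbourhood $U_0$ of $\Lambda$ containing no other point of $F^{-1}(0)$. For a small open ball $B$ about $0$, put
$$U=U_0\cap F^{-1}(B),\qquad\Omega=(U\cap M_\varepsilon)\setminus\Sigma .$$
As $B$ shrinks, the sets $U$ form a basis of invariant open neighbourhoods of $\Lambda$. Take $B$ so small that the $Y_j$ are defined near $\overline\Omega$, and extend them to $M$ by a cutoff.

A trajectory of $Y_\xi$ starting in $\Omega$ stays in its $\Phi$-orbit, since $E^{-1}$ is bounded. It cannot reach $r_i=\varepsilon$ in finite time. This proves (H1).

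### 4.2. Verification of (H2) and (H3)

By compactness, after shrinking $B$, it suffices to work near a point $p\in\Lambda\cap\overline{M_\varepsilon}$. A chart at $p$ has only regular and hyperbolic blocks.

For the branches with $r_i(p)=\varepsilon$, put $u_i=r_i-\varepsilon$. Since $G$ is close to $1$, the $du_i$ are independent on the tangent space of the orbit of $p$. So we may replace some of the coordinates $t_k$ by the $u_i$. In a small cube of the new coordinates,
$$\rho=-\sum v_i\log u_i+\text{a smooth function}.$$
On $\Omega$, each $u_i$ and each $|(x_k,y_k)|$ is at least a constant times $\delta$. We have $|df_1\wedge\dots\wedge df_n|\asymp\prod|(x_k,y_k)|$ and $E=O(1/\delta)$. This gives (H2).

Cut each hyperbolic plane into eight closed octants along the axes and diagonals. This cuts the cube into at most $8^n$ pieces.

Two points of one piece can be joined by a path on which every $q_k$ is monotone. In an octant, follow a level curve to the outer edge, move along that edge, and return along a level curve. Since $dF=A\,dq$ with $A$ close to $A(p)$, two points of a piece have the same value of $F$ exactly when they have the same value of $q$.

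Now take two points of $\Omega_\eta\cap F^{-1}(c)$ in one piece. Join them within their level set of $q$ by moving monotonically, one at a time, along each level curve $x_ky_k=\text{const}$, each $u_i$, and each remaining $t_k$. This path lies in $\Omega$ and has bounded length in $M$. Along it
$$|\alpha+d\rho|\le C\Big(\sum|dt_k|+\sum\big|d\log\max(|x_k|,|y_k|)\big|+\sum|d\log u_i|+|d(\text{arclength})|\Big).$$
The quantities under the logarithms vary monotonically between a constant times $\eta$ and $1$. So the path has orbit length $O(\log(1/\eta))$, which proves (H3).

### 4.3. Proof of Proposition 6

Let $\mathcal S$ be the sheaf of smooth sections of $L$ flat on $M\setminus\Omega$. Let $\mathcal S^\bullet$ be the Koszul complex of the $\nabla_{X_{f_j}}$ on $\mathcal S$. Let $\mathcal J_\varepsilon$ be the extension by zero of $\mathcal J|_{\Lambda\cap M_\varepsilon}$ to $\Lambda$. The sheaves $\mathcal S^j|_\Lambda$ are soft, and we claim that they resolve $\mathcal J_\varepsilon$.

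At points of $\Lambda\cap M_\varepsilon$ this follows from Lemma 4(b),(d), after the change of frame $A$. At points at distance less than $\varepsilon$ from $\Sigma'$, all stalks vanish.

At a point $p$ at distance exactly $\varepsilon$, let $\xi=-\sum v_i$, summed over the branches with $r_i(p)=\varepsilon$. Then $X_\xi r_i>0$ for these branches. Choose coordinates $(s,s')$ with $X_\xi=\partial_s$. In them $M_\varepsilon=\{s>g(s')\}$ with $g$ continuous, and $\Sigma$ is a union of flow lines. Integrating from the side $s<g(s')$ shows that $\nabla_{X_\xi}$ is bijective on $\mathcal S_p$. By Cartan's formula it is also null-homotopic on $\mathcal S_p^\bullet$. So $\mathcal S^\bullet_p$ is acyclic, and the claim follows.

Thus $H^j(\Lambda;\mathcal J_\varepsilon)$ is computed by germs along $\Lambda$ of sections of $\mathcal S^\bullet$. It vanishes for $j>n$.

For $j<n$, multiply a closed germ by $\chi\circ F$, where $\chi$ has small support and equals $1$ near $0$. Extending by zero outside $U$ gives a global closed form with the same germ. All derivatives of $E$ and $E^{-1}$ are bounded by powers of $1/\delta$, so the change of frame identifies $\mathcal S^\bullet(M)$ with $\mathcal K^\bullet(\Omega)$. By Proposition 5 the form is exact.

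Finally, $\mathcal J|_\Lambda=\varinjlim_{\varepsilon\to0}\mathcal J_\varepsilon$ by Lemma 4(a). Cohomology on a compact Hausdorff space commutes with direct limits. ∎

## 5. The top degree

**Proposition 7.** $H^n(\Lambda;\mathcal J|_\Lambda)\cong\big(\bigoplus_{O\subset\Lambda}Q_O\big)/R_\Lambda$.

*Proof.* Both sides vanish if $\Lambda$ is elliptic. Otherwise, the set $\Lambda_k$ of points of corank $k$ in $\Lambda$ is a manifold of dimension $n-k$. The components of $\Lambda_0$ are the Lagrangian orbits, and $\Lambda_1$ consists of hyperbolic points.

On a manifold, compactly supported cohomology of any sheaf vanishes above the dimension. Applying this stratum by stratum shows that $H^n(\Lambda\cap\Sigma;\mathcal J)=0$ and that $H_c^{n-1}(\Lambda_1;\mathcal J)$ surjects onto $H^{n-1}(\Lambda\cap\Sigma;\mathcal J)$. We obtain an exact sequence
$$H_c^{n-1}(\Lambda_1;\mathcal J)\xrightarrow{\ \partial\ }H^n_c(\Lambda_0;\mathcal J)\longrightarrow H^n(\Lambda;\mathcal J)\longrightarrow0 .$$
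Orient the Lagrangian orbits by the action. Poincaré duality gives $H^n_c(O;\mathcal J)=H_0(O;\mathcal J)=Q_O$.

By Lemma 4(c), $\mathcal J$ is locally constant on $\Lambda_1$. So $H_c^{n-1}(\Lambda_1;\mathcal J)$ is generated by the groups $H_c^{n-1}(D;\mathcal J)\cong\mathcal J_p$, where $D\subset\Lambda_1$ is a small disc about a point $p$.

Near $p$, the space $\Lambda$ is the product of $D$ with the cross $xy=0$, and the sheaf is constant in the direction of $D$. Hence $\partial$ is given on $\mathcal J_p$ by the coboundary map of the cross. The action orients the half $x$-axes towards the origin and the half $y$-axes away from it. So, up to an overall sign,
$$\partial s=[s]_{y>0}+[s]_{y<0}-[s]_{x>0}-[s]_{x<0}.$$
For a quadrant section this is (3), and quadrant sections span $\mathcal J_p$. ∎

## 6. Holonomy near a singular fibre

Let $\Lambda$ be non-elliptic. For each Lagrangian orbit $O\subset\Lambda$, fix a local section $\sigma_O$ of $F$ through a point of $O$, and a unit generator $e_O$ of $\mathcal J$ at that point.

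A *cone* around a unit vector $u$ is a set
$$\mathcal C=\big\{b:\ 0<|b|<c_0,\ \big|\,b/|b|-u\big|<c_0\big\}.$$
We shrink $c_0$ freely. A function on $\mathcal C$ is *temperate* if each of its derivatives is bounded by a power of $1/|b|$. Let $\mathcal F(\mathcal C)$ be the space of germs flat at $0$ and supported in $\mathcal C\cup\{0\}$. It is stable under multiplication by temperate functions.

The logarithmic term in the next lemma is the familiar singularity of action integrals [DMT, VN].

**Lemma 8.** Suppose $u\perp\Gamma_O$. Then there are a Lagrangian orbit $O'\subset\Lambda$, a vector $v$ with $\langle v,u\rangle>0$, and a cone $\mathcal C$ around $u$ with the following property. For $b\in\mathcal C$ there is a path in $F^{-1}(b)\setminus\Sigma$ from $\sigma_O(b)$ to $\sigma_{O'}(b)$ along which $e_O$ is transported to $e^{i\theta(b)}e_{O'}$, where
$$\theta(b)=\text{const}+\langle v,b\rangle\log(1/|b|)+O(|b|).\tag{5}$$
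If $\Lambda$ has no focus-focus block, then $\theta$ is temperate and
$$[\varphi e_O]\equiv[\varphi e^{i\theta}e_{O'}]\pmod{R_\Lambda}\qquad\text{for all }\varphi\in\mathcal F(\mathcal C).\tag{6}$$

*Proof.* Fix $p_0\in O$. The function $\Phi_tp_0\mapsto\langle t,u\rangle$ is well defined on $O$ and unbounded above. So it is unbounded above on one cell of a finite atlas. By (1), some contracting vector $v=v_i$ of that cell has $\langle v,u\rangle>0$.

Take a point of the cell and let its block $i$ tend to zero. At the limit point only that block is singular. Take a chart there. After a linear symplectic change, the cell of $O$ contracted by $v$ is $\{x>0,y=0\}$ or $\{z\neq0,w=0\}$.

We treat both cases together. In the hyperbolic case write $(z,w)=(x,y)$. Put $\zeta=zw$, and let $O'$ be the orbit containing $\{z=0,\ w>0\}\cap\Lambda$.

Fix a small $r_0>0$. Near $(z,w)=(r_0,0)$, the map $q$ is a smooth function of $b=F$, and $\operatorname{Re}\zeta=\langle v,b\rangle+O(|b|^2)$. On a small cone around $u$ we therefore have $\operatorname{Re}\zeta>0$ and $\operatorname{Re}\zeta\asymp|\zeta|\asymp|b|$.

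Join $(r_0,\zeta/r_0)$ to $(\zeta/r_0,r_0)$ by moving $\log z$ linearly, with $\zeta$ and the regular blocks fixed. Here $\log$ is the principal branch. This path lies in $F^{-1}(b)\setminus\Sigma$. The sections
$$e^-=\exp i\Big(-\operatorname{Re}(\zeta\log z)+\sum q_kt_k\Big),\qquad e^+=\exp i\Big(\operatorname{Re}(\zeta\log w)+\sum q_kt_k\Big)$$
are parallel along it. They are smooth generators of $\mathcal J$ near $(r_0,0)$ and $(0,r_0)$ respectively, and $e^-=e^{-i\operatorname{Re}(\zeta\log\zeta)}e^+$.

Connect the ends of the path to $\sigma_O(b)$ and $\sigma_{O'}(b)$ by deforming fixed paths in $O$ and $O'$. This only adds a smooth function of $b$ to the phase. So $\theta=-\operatorname{Re}(\zeta\log\zeta)+\text{smooth}$. This function is temperate and satisfies (5).

In the hyperbolic case, the expressions of $q$ in terms of $b$ at the two ends agree on $\mathcal C$, because both $q$ and $F$ are constant along the path. Also $q_1>0$ on $\mathcal C$. So (6) is relation (3) for the quadrant $x,y>0$. ∎

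**Lemma 9.** Let $O\subset\Lambda$ be a Lagrangian orbit and $u$ any unit vector. There are a cone $\mathcal C$ around $u$, a chain of steps as in Lemma 8 (possibly empty) from $O$ to an orbit $O^*$, and loops in $F^{-1}(b)\setminus\Sigma$ based at $\sigma_{O^*}(b)$, whose holonomy $\mathfrak h(b)$ satisfies
$$|\mathfrak h(b)-1|\ge c_1|b|\quad\text{on }\mathcal C,\qquad c_1>0 .$$
If $\Lambda$ has no focus-focus block, then $[\varphi e_O]\in R_\Lambda$ for all $\varphi\in\mathcal F(\mathcal C)$.

*Proof.* Starting from $O$, apply Lemma 8 for as long as $u$ is orthogonal to the periods of the current orbit. There are finitely many orbits, so one of two things happens.

*We reach an orbit $O^*$ having a period $\gamma$ with $\langle\gamma,u\rangle\ne0$.* Use the deformations of the loop $\gamma$. By (2), their phase is $\text{const}+\langle\gamma,b\rangle+O(|b|^2)$.

*We return to an orbit $O^*$ visited before.* Use the resulting closed chain of paths. By (5), its phase is $\text{const}+\langle\bar v,b\rangle\log(1/|b|)+O(|b|)$, where $\bar v$ is the sum of the vectors of the steps. Each step contributes positively, so $\langle\bar v,u\rangle>0$.

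In both cases, on a small cone, the nonconstant part of the phase tends to $0$ and has absolute value at least a constant times $|b|$. This gives the estimate, whether or not the constant lies in $2\pi\mathbb Z$.

Suppose there is no focus-focus block. Then $[\varphi(\mathfrak h-1)e_{O^*}]\in R_\Lambda$ for all $\varphi\in\mathcal F(\mathcal C)$. In the first case this class is zero by the definition of $Q_{O^*}$, and in the second case we use (6). By the estimate, $1/(\mathfrak h-1)$ is temperate. Hence $[\varphi e_{O^*}]\in R_\Lambda$ for all $\varphi\in\mathcal F(\mathcal C)$. Applying (6) along the chain gives the same for $O$. ∎

## 7. Proofs of the main results

**Finiteness of $\mathcal B$.** Suppose there are distinct orbits $O_m\in\mathcal B$, $m\in\mathbb N$. After passing to a subsequence, choose $p_m\in O_m$ converging to a point $p$ of some $\Lambda$, with $F(\Lambda)=0$. A fibre has finitely many orbits, so we may assume that $b_m=F(p_m)\ne0$ and $b_m/|b_m|\to u$.

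If $p$ has an elliptic block with function $q_k$, then $0<q_k(p_m)<1$ for large $m$. The corresponding circle in $O_m$ has holonomy $e^{2\pi iq_k(p_m)}\ne1$, a contradiction.

Otherwise, work in a chart at $p$. Every singular block of $p_m$ is nonzero. Flow each of them until its norm is a fixed small constant. The new points still lie in $O_m$, and a subsequence converges to a point of a Lagrangian orbit $O\subset\Lambda$. Hence $\sigma_O(b_m)\in O_m$ for large $m$. Lemma 9 now gives a loop in $O_m$ with nontrivial holonomy, again a contradiction.

**Proof of (A) and (B).** By proper base change, the stalk of $R^jF_*\mathcal J$ at $c$ is
$$\bigoplus_{\Lambda\subset F^{-1}(c)}H^j(\Lambda;\mathcal J|_\Lambda).$$
By Proposition 6, $R^jF_*\mathcal J=0$ for $j\ne n$. By Proposition 7, $R^nF_*\mathcal J$ is supported on the finite set of values $F(O)$ with $O\in\mathcal B$. The Leray spectral sequence then gives (A) and identifies $H^n(M;\mathcal J)$ with the sum of the stalks. Proposition 7 and the computation of $Q_O$ in §2 give (B).

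**Proof of (C).** Without hyperbolic blocks there are no relations (3).

Suppose instead that there are no focus-focus blocks, and fix $O\subset\Lambda$. Finitely many of the cones of Lemma 9 cover a punctured neighbourhood of $0$. Using a partition of unity homogeneous of degree $0$, any germ $\varphi$ flat at $0$ is a sum of elements of the corresponding spaces $\mathcal F(\mathcal C)$. So $[\varphi e_O]\in R_\Lambda$.

Every flat germ on a submanifold extends to a flat germ on $\mathbb R^n$. Hence $R_\Lambda$ contains all tuples of flat germs. By Borel's lemma, the quotient of $\mathcal E_k$ by its flat germs is $\mathbb C[[t_1,\dots,t_k]]$. ∎

**Proof of Corollary 2.**

(1) By (B), $H^n(M;\mathcal J)$ is a quotient of $\bigoplus_{\mathcal B}\mathcal E_{k(O)}$ and surjects onto $\bigoplus_{\mathcal B}\mathbb C[[t_1,\dots,t_{k(O)}]]$. If $b_1=0$, both spaces are $\mathbb C^{b_0}$. Otherwise both have the dimension of the continuum, as does $\mathbb C^{\mathbb N}$.

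(2) We use [Z, Proposition 3.5]: if an orbit $T^c\times\mathbb R^o$ in $\Lambda$ has $k_f$ focus-focus blocks, then $k_f+c$ depends only on $\Lambda$. Here this number is $0$. So $\Lambda$ has no focus-focus blocks, and each Lagrangian orbit in it is a copy of $\mathbb R^n$, hence lies in $\mathcal B$. It remains to count these orbits.

Take a finite atlas of $\Lambda$ with one chart centred at each fixed point. Choose $\xi$ outside all proper subspaces spanned by contracting vectors of this atlas. For $p\in O$, the trajectory $\Phi_{s\xi}p$ meets some cell for arbitrarily large $s$. By (1), $\xi$ lies in the closed convex cone spanned by the contracting vectors of that cell. So there are $n$ such vectors, $\xi$ is interior to their cone, and the flow of $X_\xi$ contracts the cell to a fixed point.

Since the flows commute, all points of $O$ eventually enter this same cell. At each fixed point exactly $2^n$ Lagrangian cells are contracted, as there are two choices of half-axis in each block. So there are $2^nm$ orbits, and (C) applies.

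(3) The fibre is a torus with $m$ pinches [Z], so it contains $m$ cylinders. The fundamental group of each is generated by a circle of the flow of $\operatorname{Im}zw$ near a singular point. On $\Lambda$ this circle has holonomy $e^{2\pi i\operatorname{Im}zw}=1$. Now apply (C). ∎

## 8. Remarks

**1. Comparison with [MPS].** By Corollary 2(3), every compact focus-focus fibre contributes, whatever the holonomy along the cycle through its singular points. This differs from [MPS], where some compact focus-focus fibres are treated as non-Bohr–Sommerfeld and contribute zero.

That computation uses exactness of the Kostant complex at a focus-focus point, which fails in degree one. Write $zw=q_1+iq_2$, and put
$$g=\exp\Big(-q_1^{-2}+\tfrac i2q_1\log|w/z|\Big),$$
extended by zero on $q_1=0$. Since $|q_1|\le|z||w|$, the function $g$ is smooth and flat at the origin. It satisfies $D_1g=0$ and $X_{q_2}g=0$. So the one-form with components $(0,g)$ is closed. If $D_2u=g$, then averaging over the circle action on $q_2=0$ would give $g=0$ there, which is false. This is why §4 removes the focus-focus locus before resolving $\mathcal J$.

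**2. Mixed fibres.** Neither conclusion of (C) holds in general. Let $\Lambda$ be the product of a figure eight and a once-pinched torus. It contains two Lagrangian orbits, and each has $Q_O\cong\mathcal E_2$, with coordinates $xy$ and $\operatorname{Re}zw$. A quadrant joining the two loops of the figure eight gives a nonzero relation. On the other hand, every relation is flat along the whole line $xy=0$. So $R_\Lambda$ lies strictly between $0$ and the space of all flat tuples.

**3. Other bases.** Apart from the Leray spectral sequence, every argument takes place near one fibre. So Theorem 1 also holds for singular Lagrangian fibrations of compact manifolds over a Hausdorff base that are given by nondegenerate integrable systems locally on the base. Almost toric K3 surfaces are examples.
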